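\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
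\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Topological Invariance of Flat Connection Counts]{On the Topological Invariance of Flat Connection Counts over $G_2$-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma defined a count of flat connections on admissible bundles over compact torsion-free $G_2$-orbifolds, with values in $\Z/2$ in general and in $\Z$ for special singularities and bundles. We show that the count is an integer for every orbifold and every flat $PU(r)$-bundle without reducible flat connections, and we give a formula for it that involves no perturbation. Modulo $2$ it equals the number of non-degenerate flat connections, so the $\Z/2$-valued invariant is always topological. The integer is topological when $b_1>0$ and in several other cases, but not in full generality: we find a $PU(8)$-bundle over a flat orbifold for which two torsion-free $G_2$-structures give the counts $\pm 8$ and $0$.
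\end{abstract}

\maketitle

\section{\large\bf Introduction}

\subsection{\em Background}

Donaldson--Thomas \cite{DT98} and Donaldson--Segal \cite{DS11} suggested that counting $G_2$-instantons should produce deformation invariants of torsion-free $G_2$-structures. Many of the known instantons are glued from flat connections over orbifolds, as in the work of Walpuski \cite{W13}, Platt \cite{P22} and Gutwein \cite{G25}. Over a flat bundle there is no bubbling, and Ma \cite{M23} used this to carry out the count.

Let $(X,\phi)$ be a compact torsion-free $G_2$-orbifold. Ma calls a $U(r)$-bundle $P^\dagger$ \emph{admissible} if $(r-1)c_1^2=2rc_2$ and $c_1$ takes a value coprime to $r$ on some integral homology class. For such bundles he obtains a deformation invariant $n_\phi(X,P^\dagger)\in\Z/2$. He lifts it to $\Z$ when $X$ is `simple', which allows only the isotropy groups $\Z/2$ and $(\Z/2)^2$, and in addition $r=2$ or $c_1$ is even \cite[Theorem 1.3]{M23}. Over manifolds, the required orientability is due to Walpuski \cite{W13b} and Joyce--Upmeier \cite{JU18}. Ma raises the possibility that $n_\phi$ does not depend on $\phi$ at all, and reports having no example in which it does.

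In this paper we remove the restrictions on the integer lift, compute the invariant, and study its dependence on $\phi$.

\subsection{\em Main Results}

Throughout, $X$ is a compact connected effective orbifold, $\phi$ is a torsion-free $G_2$-structure, $\psi=\star\phi$, and $\Gamma=\pi_1^{\mathrm{orb}}(X)$. Given a principal $PU(r)$-orbibundle $P$ with $r \geq 2$, let $\M$ be its space of flat connections modulo determinant-$1$ gauge transformations.

\begin{dfn}
The bundle $P$ is \emph{weakly admissible} if $p_1(\g_P)=0$ in $H^4(X;\R)$ and every flat connection on $P$ is irreducible.
\end{dfn}

The projectivization of an admissible bundle is weakly admissible \cite[Section 3.3]{M23}. The wider class is already needed for the orbifold $T^7/(\Z/2)^3$ of Joyce \cite{J96} studied in \cite[Section 6.2]{M23}. That orbifold has $b_2=0$, so it has no admissible bundle of rank $r\geq 2$.

For $[A]\in\M$, let $H_A\cong H^1(X;\mathrm{ad}_A)$ be the space of harmonic $\g_P$-valued $1$-forms. We call $A$ \emph{non-degenerate} if $H_A=0$. Harmonic $1$-forms are parallel, so there is a quadratic map
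\[
q_A:H_A\longrightarrow H_A,\qquad q_A(a)=\star(a\wedge a\wedge\psi).
\]
Let $m(A)$ be the average, over unit vectors $v\in H_A$, of the signed number of solutions of $q_A(a)=v$. If $H_A=0$ we put $m(A)=1$.

The holonomy $\rho_A$ is a projective representation of $\Gamma$ on $\C^r$. For two such representations $\rho,\rho'$ with the same multiplier, $\Hom(\rho,\rho')$ is an ordinary flat bundle. Let $\xi(\rho,\rho')=\frac12(\eta+\dim\ker)$ be the reduced eta invariant of the Dirac operator twisted by it.

\begin{thm}\label{main}
Let $P$ be a weakly admissible $PU(r)$-bundle over $(X,\phi)$.
\begin{enumerate}
\item The signed count of perturbed $G_2$-instantons on $P$ is an integer $n_\phi(X,P)$, determined up to one overall sign. It is constant along continuous paths of torsion-free $G_2$-structures. For admissible bundles it lifts Ma's invariant.
\item The number $m(A)$ is independent of $\phi$ and vanishes for all but finitely many $[A] \in \M$. We have
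\begin{equation}\label{formula}
n_\phi(X,P)=\sum_{[A]\in\M}\oo(A)\,m(A),
\end{equation}
where the signs $\oo(A)=\pm1$ of flat connections with holonomies $\rho_0,\rho_1$ satisfy
\begin{equation}\label{sign}
\oo(A_0)\,\oo(A_1)=(-1)^{\xi(\rho_0,\rho_0)+\xi(\rho_1,\rho_1)-2\xi(\rho_0,\rho_1)}.
\end{equation}
\item We have
\[
n_\phi(X,P)\equiv\#\{[A]\in\M: H^1(X;\mathrm{ad}_A)=0\}\pmod 2 .
\]
In particular, the $\Z/2$-valued invariant is independent of $\phi$.
\end{enumerate}
\end{thm}

No regularity of $\M$ is assumed. Degenerate flat connections do occur over flat orbifolds, contrary to \cite[Corollary 6.5]{M23}, and they can have $m(A)\neq0$; see Section \ref{degenerate}.

By \eqref{formula}, the $G_2$-structure can affect the count only through the signs. The group $\Gamma$ contains $\Z^d$ with finite index for some $d\in\{0,1,3,7\}$. The case $d=3$ includes the quotients of $T^3\times K3$, and $d=7$ means that $X$ is flat.

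\begin{thm}\label{top}
Let $P$ be weakly admissible. Then $|n_\phi(X,P)|$ is the same for all torsion-free $G_2$-structures on $X$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b_1(X)>0$;
\item[(b)] $d=3$;
\item[(c)] $d=7$, and the point group of $\Gamma$ either preserves no line in $\R^7$ or has exponent $2$;
\item[(d)] $\Gamma$ is finite of odd order.
\end{enumerate}
\end{thm}

Case (c) contains Joyce's orbifolds $T^7/(\Z/2)^3$. Some hypothesis is necessary.

\begin{thm}\label{example}
There are a compact flat orbifold $X$, a weakly admissible $PU(8)$-bundle $P$, and torsion-free $G_2$-structures $\phi,\phi'$ with the same metric and orientation, such that $\M$ consists of eight non-degenerate points and
\[
|n_\phi(X,P)|=8,\qquad n_{\phi'}(X,P)=0.
\]
\end{thm}

The bundle in Theorem \ref{example} is not admissible in Ma's sense. For admissible bundles outside the cases of Theorem \ref{top}, we do not decide whether the integer, as opposed to its parity, is topological. This is asserted for non-degenerate $\M$ in \cite[Proposition 1.5]{M23}. The argument there identifies the cohomology of the deformation complexes, and Theorem \ref{example} shows that this alone does not determine the signs. We do not use that proposition.

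\subsection{\em Outline}

Section \ref{s2} collects facts about the universal cover and flat bundles. Section \ref{s3} proves orientability, defines the integer, and proves \eqref{sign}. Section \ref{s4} shows that $\M$ is a piecewise flat polyhedron and computes the count by averaging over perturbations. Section \ref{s5} compares different $G_2$-structures and completes the proofs of Theorems \ref{main} and \ref{top}. Section \ref{s6} contains the examples.

\section{\large\bf Preliminaries}\label{s2}

\subsection{\em The Universal Cover}

The metric of $\phi$ is Ricci-flat, so the orbifold form of the Cheeger--Gromoll theorem applies.

\begin{thm}[Borzellino--Zhu \cite{BZ94}]
The universal orbifold cover of a compact orbifold of non-negative Ricci curvature is a Riemannian product $\tilde X=V\times N$, with $V$ Euclidean and $N$ compact. The fundamental group acts on $V$ with finite kernel, through a discrete cocompact group of isometries.
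\end{thm}

By Bieberbach's theorem the linear parts of this action form a finite group, the \emph{point group}. When $V$ is treated as a representation of $\Gamma$, we mean this linear action. A parallel $1$-form on the compact simply-connected orbifold $N$ is exact, hence zero. So the parallel vector fields on $\tilde X$ are the elements of $V$. It follows that $V$ is closed under the cross product, and $d=\dim V\in\{0,1,3,7\}$.

\subsection{\em Dirac Operators}

We identify vectors and covectors using the metric. The real spinor bundle of $\phi$ is $\R\oplus TX$, with Clifford multiplication
\[
\cl(v)(f,a)=(\langle v,a\rangle,\,-fv+v\times a).
\]
Write $D_F=\sum\cl(e_i)\nabla_{e_i}$ for the Dirac operator twisted by a bundle with connection $F$. If $F$ comes from an orthogonal or unitary representation of $\Gamma$, then $D_F^2$ and the Hodge Laplacian on $F$-valued $1$-forms both equal $\nabla^*\nabla$. Hence
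\begin{equation}\label{bochner}
\ker D_F=((\R\oplus V)\otimes F)^\Gamma,\qquad H^1(X;F)=(V\otimes F)^\Gamma .
\end{equation}
For flat $X$ this argument appears in \cite[Proposition 9.2]{W13}. In every spectral flow $\Sf$ we count zero eigenvalues as positive.

\subsection{\em Flat Bundles and Representations}

Fix $k\geq4$. Let $\A$ be the space of $L^2_k$ connections on $P$, and $\G$ the group of $L^2_{k+1}$ sections of $P\times_{\Ad}SU(r)$. A connection is irreducible if its stabilizer is the center of $SU(r)$. The gauge classes of irreducible connections form a Hilbert manifold $\B^*$.

Suppose $P$ has a flat connection. Pulling back $U(r)\to PU(r)$ by its holonomy gives a central extension $\hat\Gamma$ of $\Gamma$ by $U(1)$ and a homomorphism $\rho_*:\hat\Gamma\to U(r)$. Representations of $\hat\Gamma$ will always be unitary, with $U(1)$ acting by scalar multiplication. Connections on $P$ are the invariant $SU(r)$-connections on the $\hat\Gamma$-equivariant bundle $E=\tilde X\times\C^r$ defined by $\rho_*$. A flat one is trivialized by a map $u:\tilde X\to SU(r)$, and then
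\begin{equation}\label{intertwine}
u(\gamma p)=\rho(\gamma)\,u(p)\,\rho_*(\gamma)^{-1}
\end{equation}
for a representation $\rho$ of $\hat\Gamma$. This identifies $\M$ with the set of isomorphism classes of those $\rho$ for which \eqref{intertwine} has an $SU(r)$-valued solution. We say that these $\rho$ \emph{occur on} $P$. They all have the same character on the elements of $\hat\Gamma$ that fix a point of $\tilde X$. A flat connection is irreducible exactly when its representation is.

For representations $\rho,\rho'$ of $\hat\Gamma$, let $\eta(\rho,\rho')$ and $h(\rho,\rho')$ be the eta invariant and the complex dimension of the kernel of $D_{\Hom(\rho,\rho')}$. Thus $\xi=\frac12(\eta+h)$. Since the spinor bundle is real, these quantities are symmetric in $\rho$ and $\rho'$.

\section{\large\bf Orientation and the Integer Invariant}\label{s3}

\subsection{\em Orientation}

The deformation operator of the $G_2$-instanton equation at $A$ is
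\[
L_A(f,a)=(-d_A^*a,\,-d_Af+\star(d_Aa\wedge\psi)),
\]
which is the Dirac operator twisted by $(\g_P,A)$. An element $g\in\G$ acts on the orientations of its determinant line by $(-1)^{\Sf}$, where the spectral flow is taken from $A$ to $g\cdot A$.

\begin{prop}\label{orient}
For every $PU(r)$-bundle over $X$, every $A\in\A$ and every $g\in\G$, the spectral flow of $L$ from $A$ to $g\cdot A$ is even.
\end{prop}

\begin{proof}
Two connections $A,B$, with local $\su(r)$-valued connection forms $a,b$, define a unitary connection on $P\times_{\Ad}\mathfrak{gl}(r,\C)$ by
\[
\nabla_{A,B}\,u=\nabla_Au+(B-A)u=du+bu-ua .
\]
Let $D_{A,B}$ be the twisted Dirac operator. For $g,g'\in\G$, the map $u\mapsto g'ug^{-1}$ identifies $D_{A,B}$ with $D_{g\cdot A,\,g'\cdot B}$. The map $u\mapsto u^*$ identifies $D_{A,B}$ antilinearly with $D_{B,A}$. The operator $D_{A,A}$ is the complexification of the direct sum of $L_A$ and the untwisted Dirac operator.

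For any path $(A_t)_{t\in[0,1]}$, deform the diagonal of the square $(A_s,A_t)$ to two of its sides. This gives
\begin{equation}\label{square}
\Sf(L_{A_t})=\Sf(D_{A_0,A_t})+\Sf(D_{A_t,A_1})=\Sf(D_{A_0,A_t})+\Sf(D_{A_1,A_t}),
\end{equation}
with real multiplicities on the left and complex ones elsewhere. If $A_1=g\cdot A_0$, the last two terms are equal.
\end{proof}

The pairing of $\Hom(A,B)$ with its conjugate is also what underlies the comparison of orientations under direct sums in \cite{JTU18}.

By Proposition \ref{orient} there is a gauge-invariant function $\oo:\A\to\{\pm1\}$, unique up to an overall sign, with $\oo(A_0)\oo(A_1)=(-1)^{\Sf(L_{A_t})}$. This is the sign rule of Taubes \cite{T90}, and the choice of $\oo$ orients the determinant line.

\subsection{\em Definition of the Invariant}\label{definition}

Let $P$ be weakly admissible, and let $\K_j\to\B^*$ be the bundle with fiber $\ker d_A^*\cap L^2_j$. Then $\F(A)=\star(F_A\wedge\psi)$ is a section of $\K_{k-1}$. Since $d\phi=0$ and $p_1(\g_P)=0$, Chern--Weil theory gives $\|F_A\|^2_{L^2}=3\|\pi_7F_A\|^2_{L^2}$. So $\F^{-1}(0)$ is the compact space $\M$.

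Near $[A]\in\M$ we use the slice $\{A+\beta:d_A^*\beta=0\}$, and trivialize $\K_j$ by the orthogonal projection $\Pi_A$ onto $\ker d_A^*$. Then
\begin{equation}\label{slice}
\F(\beta)=L_A\beta+\Pi_A\star(\beta\wedge\beta\wedge\psi).
\end{equation}
Thus, near $\M$, the section $\F$ is Fredholm of index zero with oriented determinant line.

\begin{dfn}
The integer $n_\phi(X,P)$ is the Euler number of the oriented Fredholm section $\F$ (see \cite{CMS03}).
\end{dfn}

We recall how it is computed. By a \emph{perturbation} we mean a continuous section $w$ of $\K_k$ defined near $\M$. For small $\epsilon>0$, the Euler number is the algebraic count of the zeros of $\F-\epsilon w$ in a fixed small neighborhood of $\M$. Let $\pi_A$ be the orthogonal projection onto $H_A$. As $L^2_k$ is an algebra that embeds compactly in $L^2_{k-1}$, the map
\begin{equation}\label{LS}
(L_A+\pi_A)^{-1}(\F-\epsilon w)
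\end{equation}
is a compact perturbation of the identity on a small ball in the slice at $A$. If it has no zero on the boundary, the zeros in the ball contribute $\oo(A)$ times its Leray--Schauder degree.

Ma's holonomy perturbations are perturbations in this sense \cite[Lemma 4.2]{M23}. By the estimates of \cite[Section 5]{M23}, his perturbed instantons approach $\M$ as the perturbation tends to zero. So for admissible bundles $n_\phi(X,P)$ reduces to his count modulo $2$, and agrees with his signed count wherever that is defined.

\subsection{\em Relative Signs}

We use Farsi's extension \cite{F07} of the Atiyah--Patodi--Singer theorem; see also \cite[Section 2.4]{G10}. It says that the index of a twisted Dirac operator on a compact orbifold with product boundary is the integral of $\hat A_\gamma\,\mathrm{ch}_\gamma$ over the inertia orbifold, minus the reduced eta invariant of the boundary.

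\begin{lem}\label{aps}
Let $(A_t)$ be a path between flat connections with representations $\rho_0,\rho_1$. There is $I\in\R$ with the following property. If $\varrho$ is a representation of $\hat\Gamma$ with the same character as $\rho_0$ on all elements that fix a point of $\tilde X$, then the Dirac operators twisted by $\Hom(\varrho,(E,A_t))$ have spectral flow
\[
\xi(\varrho,\rho_1)-\xi(\varrho,\rho_0)-I .
\]
\end{lem}

\begin{proof}
The index theorem on $[0,1]\times X$ gives this formula, where $I$ is the local integral up to sign. Since $\varrho$ is flat, $\mathrm{ch}_\gamma\Hom(\varrho,E)=\overline{\tr\varrho(\gamma)}\,\mathrm{ch}_\gamma E$ for any lift $\gamma\in\hat\Gamma$ of an isotropy element. So $I$ is the same for all the allowed $\varrho$.
\end{proof}

\begin{proof}[Proof of \eqref{sign}]
By \eqref{square}, $\Sf(L_{A_t})$ has the parity of $\Sf(D_{A_1,A_t})-\Sf(D_{A_0,A_t})$. Apply Lemma \ref{aps} with $\varrho=\rho_1$ and with $\varrho=\rho_0$. The term $I$ cancels, and the difference equals $\xi(\rho_0,\rho_0)+\xi(\rho_1,\rho_1)-2\xi(\rho_0,\rho_1)$. In particular this number is an integer.
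\end{proof}

\section{\large\bf Perturbations and the Counting Formula}\label{s4}

\subsection{\em Local Deformation}

Let $[A]\in\M$. By \eqref{bochner}, an element of $H_A$ has the form $a=\sum e_i\otimes a_i$, where $(e_i)$ is an orthonormal basis of $V$ and $a_i\in\su(r)$. In this notation
\[
q_A(a)=\sum_{i<j}(e_i\times e_j)\otimes[a_i,a_j].
\]
Say that $a,b\in H_A$ \emph{commute} if $[a_i,b_j]=0$ for all $i,j$. The \emph{commutant} of $a$ is the space of $b \in H_A$ that commute with it. Let $Z_A\subset H_A$ be the cone of elements that commute with themselves. Let $T_A$ be the subspace of elements that commute with all of $H_A$, and $H_A'$ its orthogonal complement in $H_A$. Then
\begin{equation}\label{center}
q_A(a+b)=q_A(a),\qquad\langle b,q_A(a)\rangle=0\qquad(a\in H_A,\ b\in T_A).
\end{equation}
So $q_A$ restricts to a map $q_A':H_A'\to H_A'$.

For a regular value $v$, let $\deg(q_A',v)$ be the signed number of preimages, which is $1$ if $H_A'=0$. By B\'ezout's theorem there are at most $2^{\dim H_A'}$ preimages. For $v \neq 0$ they come in pairs $\pm a$, whose signs differ by $(-1)^{\dim H_A'}$. Together with \eqref{center}, this shows that
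\begin{equation}\label{vanish}
m(A)=0\quad\text{unless $T_A=0$ and $\dim H_A$ is even.}
\end{equation}

\begin{lem}\label{local}
Let $[A]\in\M$.
\begin{enumerate}
\item The map $a\mapsto[A+a]$ identifies a neighborhood of $0$ in $Z_A$ with a neighborhood of $[A]$ in $\M$.
\item For small $a\in Z_A$, the space $H_{A+a}$ is the commutant of $a$. Consequently $T_A+\R a\subset T_{A+a}$ and $a+Z_{A+a}\subset Z_A$.
\item The elements of $Z_A$ have only finitely many different commutants. For each $j$, those whose commutant has dimension at least $j$ form a finite union of linear subspaces.
\item If $\beta_n\to0$, $\epsilon_n\to0^+$ and $\F(\beta_n)/\epsilon_n\to w$, then $w\perp T_A$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\beta=a+\beta'$ with $a\in H_A$ and $\beta'\perp H_A$. By \eqref{slice},
\begin{equation}\label{expand}
\F(\beta)=L_A\beta'+q_A(a)+O(\|\beta\|\,\|\beta'\|).
\end{equation}
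Since $q_A(a)\in H_A$, for small $\beta$ we get
\begin{equation}\label{normal}
\|\beta'\|_{L^2_k}\leq C\|(1-\pi_A)\F(\beta)\|_{L^2_{k-1}}.
\end{equation}
Thus the small zeros of $\F$ lie in $H_A$. There $F_{A+a}=a\wedge a$, which proves (1). In (4), the estimate \eqref{normal} gives $\|\beta_n'\|=O(\epsilon_n)$. Pairing \eqref{expand} with $b\in T_A$ and using \eqref{center} then gives $\langle b,\F(\beta_n)\rangle=o(\epsilon_n)$, as required.

For (2), the operator $\nabla_{A+a}^*\nabla_{A+a}$ on $1$-forms preserves $H_A$, because $a$ is parallel. It therefore preserves $H_A^\perp$, where it is positive for small $a$. So its kernel lies in $H_A$ and is the commutant of $a$.

For (3), an element $a\in Z_A$ decomposes $\C^r$ into the joint eigenspaces $E_\mu$ of the $a_i$, indexed by vectors $\mu\in V$. The group $\hat\Gamma$ permutes them through the point group, and does so transitively because $\rho_A$ is irreducible. So $\rho_A$ is induced from the representation $E_\mu$ of the stabilizer of $\mu$. There are finitely many possible stabilizers. By Frobenius reciprocity, $E_\mu$ is an irreducible summand of multiplicity one in the restriction of $\rho_A$ to its stabilizer. Hence only finitely many decompositions arise. The commutant of $a$ depends only on the decomposition. The elements of $H_A$ that are scalar on each summand form a linear subspace of $Z_A$ containing $a$, and their commutants contain that of $a$. This proves (3).
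\end{proof}

\subsection{\em The Flat Structure of the Moduli Space}

By Lemma \ref{local} (1) and (2), the subsets $A+Z_A$ and $(A+a)+Z_{A+a}$ of $\A$ agree near $A+a$. So the sets $A+Z_A$ are local lifts of $\M$ to $\A$, and on overlaps any two of them differ by a locally constant gauge transformation. This has two consequences.

First, $\M$ has an atlas of polyhedral charts whose transition maps are affine isometries. By Lemma \ref{local} (3) and \cite[Chapter III]{H69}, it has a finite triangulation by affine simplices in which the sets $\{\dim H_A\geq j\}$ are subcomplexes. Along an open simplex $\sigma$, the spaces $H_A$ and $T_A$ are constant in the charts, by Lemma \ref{local} (2). The same statement shows that the tangent space of $\sigma$ lies in $T_A$. In particular, every point with $T_A=0$ is a vertex, so $m$ has finite support by \eqref{vanish}.

Second, fix a smooth point $x_0\in X$. The $\G$-representation $T^*_{x_0}X\otimes\g_P|_{x_0}$ defines a \emph{flat} Euclidean vector bundle $\mathbb H\to\M$. Normalize $L^2$-norms by the volume of $X$. Then evaluation at $x_0$ embeds $H_A$ isometrically in $\mathbb H_A$, compatibly with the inclusions $H_{A+a}\subset H_A$. We also write $\pi_A$ for the projection $\mathbb H_A\to H_A$.

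Given a continuous section $v$ of $\mathbb H$, there is a perturbation $w$ with
\begin{equation}\label{lift}
\pi_Aw(A)=\pi_Av(A)\qquad\text{for all }[A]\in\M .
\end{equation}
Indeed, in the slice at $A$ we may take any continuous $H_A$-valued extension of the map $a\mapsto\pi_Av(A+a)$, since $H_{A+a}\subset H_A$. We then patch by a partition of unity.

Call $[A]$ \emph{critical} for $v$ if $v(A)\perp T_A$. By Lemma \ref{local} (4), the zeros of $\F-\epsilon w$ accumulate only at critical points as $\epsilon\to0$.

\subsection{\em Random Perturbations}

We now average over $v$. The idea follows Banchoff's treatment of polyhedral curvature \cite{B67} and Sullivan's use of piecewise linear sections of flat bundles \cite{S76}.

Choose independent standard Gaussian vectors in the fibers of $\mathbb H$ over the vertices. Extend them affinely over each simplex, using the flat connection, to a section $v$. Choose $w$ satisfying \eqref{lift}.

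Let $\sigma$ be an open simplex, and let $T$ be the common value of $T_A$ along it. The critical points in $\sigma$ are the zeros of the affine map $\pi_Tv:\sigma\to T$, where $\pi_T$ is the orthogonal projection. Almost surely there are none if $\dim\sigma<\dim T$. If $\dim\sigma=\dim T$, then almost surely the linear part $M:T\to T$ is invertible, so there is at most one critical point $[A] \in \sigma$. Conditionally on the $T$-components of the vertex values, $v(A)$ is a non-degenerate Gaussian vector in $T^\perp$. By Lemma \ref{local} (3) and Sard's theorem, the following therefore hold almost surely.
\begin{itemize}
\item[(G1)] The vector $v(A)$ is not orthogonal to any space $T_{A+a}\neq T$, for small $a\in Z_A$.
\item[(G2)] The vector $\pi_Av(A)$ is a regular value of $q_A'$, and it is non-zero if $H_A'\neq0$.
\end{itemize}

\begin{lem}\label{index}
For small $\epsilon>0$, the zeros of $\F-\epsilon w$ near such a critical point contribute
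\[
i_\sigma=\oo(A)\,\sgn\det(-M)\,\deg(q_A',\pi_Av(A)).
\]
\end{lem}

\begin{proof}
In the slice at $A$ put $w'(\beta)=\pi_Av(A)+M\pi_T\beta$ and $w_t=(1-t)w+tw'$. We claim that $w_t(a)$ is not orthogonal to $T_{A+a}$ for small non-zero $a\in Z_A$ and $t\in[0,1]$. If $T_{A+a}\neq T$, this follows from (G1), \eqref{lift} and continuity. If $T_{A+a}=T$, then $a\in T$. So $[A+a]\in\sigma$, and the $T$-component of $w_t(a)$ is $Ma\neq0$.

Now apply Lemma \ref{local} (4) at the points $A+a$, and use that $\F$ is proper on a small closed ball in the slice. It follows that, for small $\epsilon$, no $\F-\epsilon w_t$ vanishes on the boundary of that ball. So we may replace $w$ by $w'$.

As $w'$ takes values in $H_A$, the estimate \eqref{normal} puts all zeros of $\F-\epsilon w'$ in $H_A$. By \eqref{center}, for $a=a_T+a'\in T\oplus H_A'$ the equation reads
\[
-\epsilon Ma_T=0,\qquad q_A'(a')=\epsilon\,\pi_Av(A).
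\]
The solutions scale like $\sqrt\epsilon$, so they all lie in the ball. At each of them the derivative of \eqref{LS} preserves $H_A$ and is close to the identity on the quotient by $H_A$. Its index is therefore that of this finite-dimensional system.
\end{proof}

Put $i_\sigma=0$ when $\sigma$ contains no critical point. Then, almost surely,
\begin{equation}\label{sum}
n_\phi(X,P)=\sum_\sigma i_\sigma .
\end{equation}

\begin{proof}[Proof of \eqref{formula}]
The random variables $i_\sigma$ are bounded, and we take expectations in \eqref{sum}. Suppose $\dim\sigma=\dim T>0$. Apply one fixed reflection of $T$, extended by the identity on $T^\perp$, to all vertex values of $\sigma$. This preserves their joint law, the critical point $[A]$, and the vector $v(A)$. It reverses the sign of $\det M$. So $i_\sigma$ has mean zero.

The only remaining simplices that can contribute are the vertices $[A]$ with $T_A=0$. For these the mean is $\oo(A)m(A)$, since $\deg(q_A,v)$ depends only on the direction of $v$. At all other points $m(A)=0$ by \eqref{vanish}.
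\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
By (G2) and the symmetry $a'\mapsto-a'$, a critical point has an odd contribution exactly when $H_A=T_A$. We count these critical points on an auxiliary manifold.

Call a linear subspace $L\subset Z_A$ a \emph{smooth branch} at $A$ if the commutant of a generic element of $L$ is $L$. Any two elements of $L$ then commute. There are finitely many smooth branches at $A$, by Lemma \ref{local} (3).

For small $a\in Z_A$, the smooth branches at $A+a$ are exactly the smooth branches at $A$ that contain $a$. One inclusion is immediate. For the other, let $L$ be a smooth branch at $A+a$. Then $L=H_{A+a+b}\ni a+b$ for small generic $b\in L$. So $a \in L$, and $L$ is the commutant in $H_A$ of its generic element.

It follows that the pairs $([A],L)$ form a closed flat manifold $\hat\M$, whose components may have different dimensions. Its tangent space at $([A],L)$ is $L$. Its isolated points are the non-degenerate flat connections.

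Consider the continuous vector field $\pi_Lv(A)$ on $\hat\M$. For small generic $a\in L$ we have $L=H_{A+a}=T_{A+a}\supset T_A$. So at a zero of the field $[A]$ is critical, and (G1) forces $L=T_A$. Then $a\in T_A$, which gives $H_A=H_{A+a}=T_A$. Conversely, each critical point with $H_A=T_A$ gives exactly one zero, of index $\sgn\det M$.

By \eqref{sum} and the Poincar\'e--Hopf theorem, $n_\phi(X,P)\equiv\chi(\hat\M)\pmod2$. A closed flat manifold of positive dimension has Euler characteristic zero. So $\chi(\hat\M)$ is the number of non-degenerate flat connections.
\end{proof}

\section{\large\bf Dependence on the $G_2$-Structure}\label{s5}

\subsection{\em The Multiplicities}

Let $\phi,\phi'$ be torsion-free $G_2$-structures on $X$. For each of them, the kernel of the action of $\Gamma$ on the Euclidean factor is the maximal finite normal subgroup of $\Gamma$. By Bieberbach's rigidity theorem we may therefore identify the two Euclidean factors by a $\Gamma$-equivariant affine map. On this common space $V$, each structure restricts to an invariant pair consisting of an inner product and a $3$-form.

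When $d=7$, a unit vector $e$ determines an $SU(3)$-structure $(\omega,\Omega)$ on $e^\perp$ with $\phi=e\wedge\omega+\operatorname{Re}\Omega$. Put $\phi_e=e\wedge\omega-\operatorname{Re}\Omega$.

\begin{lem}\label{linear}
The pairs of $\phi$ and $\phi'$ are related by a linear automorphism of $V$ commuting with the point group. After possibly replacing $\phi'$ by $-\phi'$, its pair can be joined through invariant pairs of the same kind to one of the following:
\begin{enumerate}
\item the pair of $\phi$;
\item the pair of $\phi_e$, where $d=7$ and $\R e$ is an invariant line on which $\Gamma$ acts non-trivially.
\end{enumerate}
\end{lem}

\begin{proof}
The two inner products differ by a positive equivariant automorphism. Its real powers give a path that makes them equal. For $d\leq1$ we are done. For $d=3,7$ we use $-\mathrm{id}$, which changes the sign of the $3$-form, to make the orientations agree as well. This settles $d=3$, where the $3$-form is the volume form.

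Let $d=7$. The $G_2$-forms with a given metric and orientation are parametrized $G_2$-equivariantly by $\mathbb P(\R\oplus V)$. The point $[\cos\vartheta:\sin\vartheta\,e]$ corresponds to $e\wedge\omega+\operatorname{Re}(\exp(2i\vartheta)\Omega)$, up to a convention for the sign of $\vartheta$ \cite[Section 3]{B06}. The point representing $\phi'$ is fixed by $\Gamma$, and we may assume $\sin\vartheta\neq0$.

If $e$ is invariant, the point group lies in $SU(3)$. Scalar rotations of $e^\perp=\C^3$ then give both the automorphism and the path. Otherwise $\cos\vartheta=0$, the line $\R e$ is invariant, and $\phi'=\phi_e$. In that case we use the automorphism equal to $1$ on $\R e$ and $-1$ on $e^\perp$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The Euclidean space $H_A=(V\otimes\su(r))^\Gamma$ and the map $q_A$ are built from $\rho_A$ and the pair on $V$. So $m(A)$ is independent of $\phi$ by Lemma \ref{linear}.

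Along a continuous path of torsion-free structures, in the $C^\infty$ topology, $\dim\ker L_A=\dim H^1(X;\mathrm{ad}_A)$ is constant for each $[A]\in\M$. So the spectral flow between two flat connections is constant. Deformation invariance now follows from \eqref{formula}.
\end{proof}

\subsection{\em The Signs}

Let $F$ be a unitary representation of $\Gamma$. For $0\neq p\in V^*$, let $\Gamma_p$ be its stabilizer under the linear action. The affine action gives a character $\chi_p(\gamma)=\exp(2\pi i\,p(\gamma\cdot0))$ of $\Gamma_p$. Let $\sg(p)$ be the signature of the Hermitian operator $i\cl(p)$ on
\[
S_p=((\R\oplus V)\otimes F\otimes\chi_p^{-1})^{\Gamma_p}.
\]
If $\Gamma_p$ fixes a non-zero vector orthogonal to $p$, then Clifford multiplication by that vector anticommutes with $\cl(p)$, and $\sg(p)=0$. So $\sg$ is supported on the finitely many rays along which $\dim V^{\Gamma_p}=1$. Choose one ray in each $\Gamma$-orbit of such rays, and on it the generator $p_j$ with $p_j(\Gamma_{p_j}\cdot0)=\Z$.

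\begin{lem}\label{eta}
Suppose $d>0$ and $\Gamma$ preserves the orientation of $V$. Then
\[
\eta(D_F)=\sum_j\sum_{0<t\leq1}\left(\tfrac12-t\right)\sg(tp_j),
\]
where only finitely many terms are non-zero.
\end{lem}

For flat $3$-manifolds, computations of this kind were made by Pf\"affle \cite{P00}.

\begin{proof}
Write $D_F=D_V+D_N$ according to the splitting of $\tilde X$. The two terms anticommute, and $D_N^2=\nabla_N^*\nabla_N$. Consider the joint eigenspaces of $D_V^2$ and $D_N^2$. Where both eigenvalues are non-zero, $D_VD_N$ is invertible and anticommutes with $D_F$. On $\ker D_V$, Clifford multiplication by the volume element of $V$ anticommutes with $D_F$, since $d$ is odd. So only $\ker D_N$ contributes to $\eta$.

This kernel consists of the equivariant maps $V\to(\R\oplus V)\otimes F$. Expand them in Fourier series. The orbit of a frequency $p\neq0$ contributes $S_p$, on which $D_F=2\pi i\cl(p)$. Hence the eta function is $\sum_{[p]}\sg(p)|2\pi p|^{-s}$. The function $t\mapsto\sg(tp_j)$ on $t > 0$ has period one and finite support in each period. The lemma follows from the value $\zeta(0,t)=\frac12-t$ of the Hurwitz zeta function.
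\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
In cases (a)--(c), Lemma \ref{eta} applies. We first show that
\begin{equation}\label{pm}
\eta_{\phi'}(D_F)=\pm\,\eta_\phi(D_F),\quad\text{with a sign independent of }F.
\end{equation}
The signatures in Lemma \ref{eta} are constant along paths of invariant pairs. Replacing $\phi'$ by $-\phi'$ changes the Dirac operator to its negative, up to conjugation by $(f,a)\mapsto(-f,a)$. By Lemma \ref{linear}, it remains to treat $d=7$ and $\phi'=\phi_e$. This does not arise if there is no invariant line.

If the point group has exponent $2$, then $\R\oplus V$ is a sum of real characters of $\Gamma_p$. The operator $\cl(p)/|p|$ is a complex structure on each isotypic part. Complex conjugations on these parts commute with $\Gamma_p$ and anticommute with $\cl(p)$. So all the eta invariants vanish.

If $b_1>0$, there is an invariant unit vector $e_0$, necessarily orthogonal to $e$. Only $p\in\R e_0$ contribute. Decompose
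\[
\R\oplus V=\langle1,e_0\rangle\oplus\langle e,e\times e_0\rangle\oplus U
\]
orthogonally. The first two planes contribute nothing for either structure, because $\Gamma$ acts on each by real scalars. On $U$, passing from $\phi$ to $\phi_e$ reverses the sign of $\cl(e_0)$. This proves \eqref{pm}.

Now take $A_0,A_1$ with $m(A_0)m(A_1)\neq0$, and write the exponent in \eqref{sign} as $\frac12(\eta+h)$, separating eta invariants from kernels. By \eqref{bochner}, $h$ is independent of $\phi$, and $h(\rho_i,\rho_i)=1+b_1+\dim H_{A_i}$. So $h$ is even by \eqref{vanish}. The exponent is an integer, so $\eta$ is an even integer. Thus $\frac12(\eta+h)$ and $\frac12(-\eta+h)$ have the same parity. By \eqref{pm}, the relative signs of the non-zero terms in \eqref{formula} are independent of $\phi$.

In case (d), all flat connections are non-degenerate. Replacing $\phi'$ by $-\phi'$ only negates the spectral flows between them, so we may assume that the orientations agree. The spin structures then agree, since $H^1_{\mathrm{orb}}(X;\Z/2)=0$. Join the two metrics by any path. The spectral flow from $A_0$ to $A_1$ changes by the difference of the flows, along this path, of the Dirac operators twisted by $\mathrm{ad}_{A_0}$ and $\mathrm{ad}_{A_1}$. A real representation of a group of odd order with no fixed vector has an invariant complex structure. So both flows are even.
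\end{proof}

\section{\large\bf Calculation of Invariants}\label{s6}

\subsection{\em The Orbifold}

Write $\R^7=\R^3\oplus U$ with $U=\C^2$, and let
\[
\sigma_1=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\sigma_1\sigma_2=i\sigma_3$, and cyclically. Put $\omega_j=\operatorname{Re}\langle i\sigma_j\,\cdot\,,\cdot\rangle$. For signs $\delta_j=\pm1$ with $\delta_1\delta_2\delta_3=1$, the forms
\[
\phi_\delta=dt_1\wedge dt_2\wedge dt_3+\sum_j\delta_j\,dt_j\wedge\omega_j
\]
are $G_2$-forms with the same metric and orientation. All of them are preserved by the group $\Delta$ generated by the following maps of $(t,u) \in \R^3 \oplus U$:
\begin{align*}
x&:(t_1,\,-t_2,\,\tfrac12-t_3;\ \sigma_1u), & c&:(t_1,\,t_2,\,t_3;\ iu),\\
y&:(\tfrac12-t_1,\,t_2,\,-t_3;\ \sigma_2u), & s&:(t_1,\,\tfrac12-t_2,\,-t_3;\ \bar u),\\
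z&:(-t_1,\,\tfrac12-t_2,\,t_3;\ \sigma_3u), & s'&:(\tfrac12-t_1,\,-t_2,\,t_3;\ \sigma_3u).
\end{align*}
The action on $U$ preserves the lattice $\Lambda=\{u\in\Z[i]^2:u_1\equiv u_2 \bmod (1+i)\}$. We set
\[
\Gamma=\Lambda\rtimes\Delta,\qquad X=\R^7/\Gamma .
\]

The elements $\tau_1=(yz)^2$, $\tau_2=(zx)^2$, $\tau_3=(xy)^2$ act on $\R^3$ by the unit translations and on $U$ by $-1$. The group $\Pi=\langle x,y,z\rangle$ has the presentation
\begin{equation}\label{rel1}
x^2=y^2=z^2=1,\qquad x\tau_1=\tau_1x,\quad y\tau_2=\tau_2y,\quad z\tau_3=\tau_3z .
\end{equation}
Indeed, in the abstract group the $\tau_j$ generate an abelian normal subgroup with quotient $(\Z/2)^3$. The eight cosets have distinct actions on $\R^3/\Z^3$, so the abstract group acts faithfully on $\R^3$. The non-trivial elements of finite order in $\Pi$ are half-turns lying in the cosets of $x$, $y$ and $z$. The singular set of $\R^3/\Pi$ thus consists of disjoint circles with isotropy $\Z/2$. (They are the Borromean rings.)

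The subgroup $\Delta_0=\Pi\times\langle c\rangle\cong\Pi\times\Z/4$ is normal in $\Delta$. The quotient is $(\Z/2)^2$, generated by $s$ and $s'$. A presentation of $\Delta$ is obtained from that of $\Delta_0$ by adding
\begin{equation}\label{rel2}
\begin{gathered}
s^2=s'^2=1,\qquad (ss')^2=c^2\tau_2,\\
scs=c^{-1},\qquad sxs=c^2yzxzy,\qquad sys=y,\qquad szs=z,\\
s'cs'=c,\qquad s'xs'=c^2x,\qquad s'ys'=c^2y,\qquad s'zs'=xyzyx .
\end{gathered}
\end{equation}

\subsection{\em The Representations}

For $n\in\Z/8$ let
\[
R_n=\begin{pmatrix}0&e^{\pi in/4}\\e^{-\pi in/4}&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $R_nR_lR_n=R_{2n-l}$ and $JR_nJ=-R_n=R_{n+4}$. For $v\in(\Z/8)^3$, write $R(v)$ for the assignment $(x,y,z)\mapsto(R_{v_1},R_{v_2},R_{v_3})$. We have
\begin{equation}\label{tensor}
\Hom(R(v),R(v'))\cong R(v'+v)\oplus R(v'-v).
\end{equation}

Let $a\in\{1,5\}$ and $b\in\{1,3,5,7\}$. Define the \emph{type} $\theta\in\{0,1\}$ by $b\equiv1+2\theta\pmod4$. Take four copies of $\C^2$, indexed by $\mu,\nu\in\{0,1\}$. On the copy $(\mu,\nu)$ put
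\[
x=R_{a+2b\mu},\qquad y=R_b,\qquad z=(-1)^{\theta\nu}R_0,\qquad c=i^{\mu+2\nu}.
\]
Let $s$ map the copy $(\mu,\nu)$ to $(1-\mu,\nu)$ by the identity, and let $s'$ map it to $(\mu,1-\nu)$ by $J^\mu$.

These operators satisfy all the defining relations of $\Delta$ except for five, which become
\begin{equation}\label{twist}
x\tau_1=-\tau_1x,\quad y\tau_2=-\tau_2y,\quad scs=ic^{-1},\quad s'cs'=-c,\quad(ss')^2=ic^2\tau_2 .
\end{equation}
To check this, note that on the copy $(\mu,\nu)$ we have
\begin{gather*}
\tau_1=\pm iJ,\qquad c^2\tau_2=-iJ,\qquad\tau_3=\pm1,\qquad(ss')^2=J,\\
yzxzy=R_{a+2b\mu+2b},\qquad xyzyx=(-1)^{\theta+\mu}z .
\end{gather*}

The scalars in \eqref{twist} do not depend on $(a,b)$. So we have eight representations $\rho_{a,b}$ of one central extension $\hat\Delta$. We regard them as representations of $\hat\Gamma=\Lambda\rtimes\hat\Delta$ that are trivial on $\Lambda$. Let $P$ be the flat $PU(8)$-bundle defined by $\rho_{1,1}$.

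The lattice $\Lambda$ has the $\Z[i]$-basis $(1,1)$, $(1+i,0)$. On this basis one checks that $\Delta$ acts trivially on $\Lambda/(1+i)\Lambda\cong(\Z/2)^2$, and that
\begin{equation}\label{lattice}
(1-i\sigma_3)\Lambda=(1+i)\Lambda .
\end{equation}
The four characters $\ell$ of $\Lambda/(1+i)\Lambda$ thus extend to characters of $\Gamma$ that are trivial on $\Delta$.

\begin{lem}\label{classify}
Up to isomorphism, the $8$-dimensional representations of $\hat\Gamma$ are the $\rho_{a,b}\otimes\ell$. They are irreducible and pairwise distinct. Their characters vanish on the lifts of all non-trivial elements of finite order in $\Gamma$. In particular, $P$ is weakly admissible.
\end{lem}

\begin{proof}
By \eqref{twist}, $\Delta/\Delta_0$ permutes the four eigenspaces of $c$ simply transitively in any representation of $\hat\Delta$. So an $8$-dimensional one is induced from its eigenspace $c=1$, which has dimension two.

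On that eigenspace $x$ anticommutes with $(yz)^2$, and $y$ with $(zx)^2$. Hence $x,y,z$ are traceless involutions, that is, unit vectors in the $3$-space of traceless Hermitian matrices. The first condition says that the angle between $y$ and $z$ is an odd multiple of $\pi/4$, and that $x$ lies in their plane. The second says that the angle between $z$ and $x$ is an odd multiple of $\pi/4$. So the eigenspace is $R(a,b,0)$ with $a,b$ odd. The pair $(a,b)$ is unique up to an overall sign, which we fix by $a\in\{1,5\}$. Therefore the $8$-dimensional representations of $\hat\Delta$ are the eight $\rho_{a,b}$, and they are irreducible.

Now consider an $8$-dimensional representation of $\hat\Gamma$. Let $\rho=\rho_{a,b}$ be its restriction to $\hat\Delta$, and let $\ell$ be one of its $\Lambda$-weights. Let $G$ be the image of $\Delta$ in $GL_\R(U)$, and $G_\ell$ the stabilizer of $\ell$. Then $\rho$ is induced from the preimage of $G_\ell$. So $\rho\otimes\kappa\cong\rho$ for every character $\kappa:G\to\{\pm1\}$ that is trivial on $\pm G_\ell$.

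The eigenspace $c=1$ of $\rho\otimes\kappa$ is $R(a,b,0)\otimes\kappa$ or $R(a,b,4\theta)\otimes\kappa$. The traces of $yz$ and $zx$ are non-zero, and their ratio is the same on $R(a,b,0)$ and $R(a,b,4\theta)$. So $\kappa(yz)=\kappa(zx)$, that is, $\kappa(xy)=1$. Since $G/\{\pm1\}$ is an elementary abelian $2$-group, the image $i\sigma_3$ of $xy$ lies in $\pm G_\ell$. As $-i\sigma_3=(i\sigma_3)^{-1}$, it lies in $G_\ell$. By \eqref{lattice}, $\ell$ is one of our four characters. It is $G$-invariant, so it is the only weight.

Finally, a non-trivial element of finite order in $\Gamma$ has a non-trivial image of finite order in $\Delta$. If this image lies outside $\Delta_0$, it permutes the eigenspaces of $c$ freely. Otherwise it is a non-trivial power of $c$, or a power of $c$ times a word of odd length in $x,y,z$. In each case the trace is zero.
\end{proof}

\subsection{\em The Eta Invariants}

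\begin{lem}\label{three}
Let $v\in(\Z/8)^3$ have even entries. The operator $\sum_j\delta_j\,i\sigma_j\,\partial/\partial t_j$ on $\Pi$-equivariant maps $\R^3\to\C^2\otimes R(v)$ is invertible. Its eta invariant is zero if $v_1\equiv v_2\equiv v_3\pmod4$, and is
\[
-\tfrac12\,\delta_j\,(-1)^{(v_l-v_n)/4}\qquad\text{if }v_j\not\equiv v_l\equiv v_n \pmod 4,\quad\{j,l,n\}=\{1,2,3\}.
\]
\end{lem}

\begin{proof}
The element $\tau_1$ acts on $\C^2\otimes R(v)$ by $-1$ if $v_2\equiv v_3\pmod4$, and by $1$ otherwise. The same holds cyclically. At least one $\tau_j$ acts by $-1$, so there is no zero frequency and no kernel.

As in Lemma \ref{eta}, only frequencies on a coordinate axis contribute to $\eta$. Those on the $j$-th axis occur only if $v_j\not\equiv v_l\equiv v_n \pmod 4$. By cyclic symmetry take $j=1$. Then $yz$ acts on $R(v)$ by the scalar $\kappa=(-1)^{(v_2-v_3)/4}$.

An equivariant map that depends only on $t_1$ is determined by its component $f$ in the eigenspace $\sigma_1=1$, since $y$ exchanges the two eigenspaces. Equivariance under $x$ confines $f$ to a complex line. The element $yz$ translates $t_1$ by $\frac12$ and acts on $\C^2$ by $i\sigma_1$. So the remaining condition is $f(t_1+\frac12)=i\kappa f(t_1)$. The operator is $i\delta_1\,d/dt_1$, with simple spectrum $-4\pi\delta_1\kappa(\frac14+\Z)$. Its eta invariant is $-\delta_1\kappa/2$.
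\end{proof}

\begin{lem}\label{values}
For the $G_2$-structure $\phi_\delta$, the following hold.
\begin{enumerate}
\item If $\ell\neq\ell'$, then $\xi(\rho_{a,b}\otimes\ell,\rho_{a',b'}\otimes\ell')=0$.
\item The number $h(\rho_{a,b},\rho_{a',b'})$ is $1$ if the types agree, and $0$ otherwise.
\item For $\alpha, \beta \in \{0,1\}$, with indices read modulo $8$,
\[
\eta(\rho_{a,b},\rho_{a+4\alpha,b+4\beta})=
\begin{cases}(-1)^\alpha\delta_2-(-1)^\beta\delta_1&\text{if }\theta=0,\\0&\text{if }\theta=1.\end{cases}
\]
\item $\eta(\rho_{1,1},\rho_{1,3})=\delta_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a frequency $p$ with non-zero $U$-component. If its $\R^3$-component is also non-zero, then $\Gamma_p$ fixes both components, so $\sg(p)=0$. If $p\in U$, Clifford multiplication by the invariant volume element of $\R^3$ anticommutes with $\cl(p)$, and again $\sg(p)=0$. In (1) every frequency has non-zero $U$-component, so (1) follows.

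For the other statements, put $\rho=\rho_{a,b}$ and $\rho'=\rho_{a',b'}$. We need only consider $\Delta$-equivariant maps
\[
\R^3\longrightarrow((\R\oplus\R^3)\oplus U)\otimes_\R\Hom(\rho,\rho').
\]
On these the Dirac operator preserves the two displayed summands.

The space $\R\oplus\R^3$ is a sum of four real characters. As in the proof of Theorem \ref{top} (c), it contributes nothing to $\eta$. These characters are trivial on $c$ and change the signs of an even number of $x,y,z$. Twisting by them permutes the four representations of each type simply transitively. So this summand has the kernel stated in (2).

For the second summand, write $U\otimes_\R\C=U^{1,0}\oplus U^{0,1}$, and let $\rho^n$ be the eigenspace $c=i^n$ of $\rho$. Equivariant maps take values in the $c$-invariant part. This part is the sum of the eight spaces $U^{1,0}\otimes\Hom(\rho^{n+1},\rho'^{\,n})$ and $U^{0,1}\otimes\Hom(\rho^n,\rho'^{\,n+1})$, which $\Delta/\Delta_0$ permutes freely. Choosing one space from each orbit, we are left with $\Pi$-equivariant maps to
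\[
\C^2\otimes\bigl(\Hom(\rho^1,\rho'^{\,0})\oplus\Hom(\rho^2,\rho'^{\,1})\bigr).
\]
Here $\rho^0=R(a,b,0)$, $\rho^1=R(a+2b,b,0)$ and $\rho^2=R(a,b,4\theta)$. Since $\partial_{t_j}\times u=\delta_j\,i\sigma_ju$, formula \eqref{tensor} shows that the operator is the sum of those in Lemma \ref{three} for the four triples
\[
(a'\pm(a+2b),\ b'\pm b,\ 0),\qquad(a'+2b'\pm a,\ b'\pm b,\ 4\theta).
\]
It has no kernel, which completes the proof of (2).

In case (3) we have $2a+2b\equiv4+4\theta\pmod8$. The first two triples contribute $\frac12(-1)^{\alpha+\theta}\delta_2$ and $-\frac12(-1)^\beta\delta_1$. The last two contribute $(-1)^\theta$ times these. In case (4) the triples are $(4,4,0)$, $(6,2,0)$, $(0,4,0)$, $(6,2,0)$. They contribute $0$, $\frac12\delta_3$, $0$, $\frac12\delta_3$.
\end{proof}

\subsection{\em The Count}

\begin{lem}\label{moduli}
The representations that occur on $P$ are exactly the eight $\rho_{a,b}$.
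\end{lem}

\begin{proof}
Let $\Pi$ act on $SU(2)$ by $u\mapsto R(a,b,0)(\gamma)\,u\,R(1,1,0)(\gamma)^{-1}$. This is an action, because the two projective representations have the same multiplier and the same determinant. A half-turn is traceless in both, so its fixed set in $SU(2)$ is a circle.

The singular set of $\R^3/\Pi$ has dimension one, these fixed sets are non-empty and connected, and $SU(2)$ is $2$-connected. Extending cell by cell and smoothing therefore gives an equivariant map $u_0:\R^3\to SU(2)$. Place $u_0$ on the eigenspace $c=1$, and transport it to the other eigenspaces by $s$, $s'$ and $ss'$. The result is an $SU(8)$-valued solution of \eqref{intertwine}, constant along $U$. So $\rho_{a,b}$ occurs on $P$.

Suppose that $\rho\otimes\ell$ also occurs, where $\rho=\rho_{a,b}$ and $\ell\neq1$. By Lemmas \ref{aps} and \ref{classify}, the class of
\[
\xi(\rho\otimes\ell',\rho\otimes\ell)-\xi(\rho\otimes\ell',\rho)
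\]
in $\R/\Z$ is independent of $\ell'$. By Lemma \ref{values}, it is $\frac12$ for $\ell'=1$ and $0$ for $\ell'\notin\{1,\ell\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{moduli}, $\M$ has eight points. They are non-degenerate, since $h(\rho,\rho)=1$ for each of them. We compute their signs from \eqref{sign} and Lemma \ref{values}.

For $\rho,\rho'$ of the same type, the exponent in \eqref{sign} is $\eta(\rho,\rho)-\eta(\rho,\rho')$, which is even. So the four points of each type have a common sign. For $\rho_{1,1}$ and $\rho_{1,3}$ the exponent is
\[
\frac{1+\delta_2-\delta_1}2+\frac12-\delta_3\equiv\frac{\delta_2-\delta_1}2\pmod2 .
\]
Hence the count is $\pm(4+4)$ for $\delta=(1,1,1)$, and $4-4$ for $\delta=(1,-1,-1)$.
\end{proof}

\subsection{\em Degenerate Flat Connections}\label{degenerate}

\begin{exm}
Let $X$ be the flat $T^4$-bundle over $T^3$ with monodromy $-1$ along the first circle and $1$ along the other two. Pull back a bundle of rank $2$ and degree $1$ from the torus formed by the first two circles. The result is admissible, as one sees on the zero section. The adjoint of the pulled-back projectively flat connection is the sum of the three non-trivial real characters of $\Z^2$. One of them occurs four times in $V$. So $\dim H_A=4$ by \eqref{bochner}, although $X$ is flat and $A$ is irreducible.
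\end{exm}

\begin{exm}
Let $G'$ be the group generated by the linear parts of $y,z,s$, and let $X=\R^7/((\Z^3\oplus\Lambda)\rtimes G')$. The associative subspace $W=\R\partial_{t_1}\oplus\R^2$ is $G'$-invariant, and defines a flat $SO(3)$-connection $A$. The isotropy group $G'$ of the origin fixes no non-zero vector of $W$, so the bundle is weakly admissible.

The representation $V$ is the sum of the three coordinate lines of $\R^3$ and the planes $\R^2,\,i\R^2\subset U$. These are absolutely irreducible and pairwise distinct. So $H_A=\Hom_{G'}(W,V)$ consists of the endomorphisms $\diag(\alpha,\beta,\beta)$ of $W$. The map $q_A$ is a non-zero multiple of $(\alpha,\beta)\mapsto(\beta^2,\alpha\beta)$. It covers a half-plane twice with negative Jacobian, so $m(A)=-1$.
\end{exm}

\end{document}
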